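\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Central extensions of preprojective algebras]{A short proof of the
Etingof--Rains theorem on central extensions of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The preprojective algebra of a Dynkin quiver \cite{GP} is finite dimensional,
and its deformation \cite{CBH} collapses to zero at every regular value of the
parameter. In 2005 Etingof and Rains \cite{ER} found that flatness is restored
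if the parameter is allowed to run along a line with regular direction $\mu$.
This produces a central extension $\Pi_0^\mu$ of the preprojective algebra.
They proved that $\Pi_0^\mu$ is a Frobenius algebra with an explicit Hilbert
polynomial, that it deforms flatly to a semisimple algebra, and that the generic
deformed preprojective algebra is Gorenstein. These results remain in use, for
instance in recent work on contraction algebras of flops \cite{KP}.

The proof in \cite{ER} treats one special weight by means of tilting modules for
quantum $SL_2$ at a root of unity and a tensor functor on the fusion category.
It reaches the other weights through the Cohen--Macaulay property. A second
approach, valid in any characteristic, is due to Herschend and Minamoto
\cite{HM}. It uses a dg model of $\Pi_0^\mu$ and Auslander--Reiten theory in the
derived category of the quiver, and Minamoto \cite{Mi} obtains the Hilbert
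polynomial from the cohomology of this model.

The purpose of this paper is to give an elementary proof which treats all regular
weights at once. Its only inputs are Gabriel's theorem, the finite dimensionality
of the ordinary preprojective algebra, and standard numerical facts about root
systems.

We work with a self-dual complex of four projective modules over $A=\Pi_0^\mu$.
The defining relation shows that $\Ext^2(S,A)=0$ for every simple module $S$.
The terms of the complex cancel in pairs, so its Euler characteristic is zero,
and this forces $S$ to embed in $A$. These two facts imply $\Ext^1(S,A)=0$, and
the Frobenius property follows. The graded Euler characteristic then gives the
Hilbert polynomial up to the degrees of the socle, and the Perron--Frobenius
eigenvector of the Dynkin diagram determines these degrees.

Several ingredients are not new. The complex is the usual one for a Jacobian
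algebra, and its exactness is known to be equivalent to self-injectivity
\cite{HI}; for $\Pi_0^\mu$ compare the resolution in \cite{Eu}, which is
constructed using \cite{ER}. The vanishing of $\Ext^2$ is an instance of the
theorem of Keller and Reiten \cite{KR} that 2-Calabi--Yau tilted algebras are
Gorenstein of dimension at most one (see \cite{BHS} for recent related work).
For the ordinary preprojective algebra, a three-term complex plays a similar role
in \cite{BBK}. Lemma \ref{reps} is due to Crawley-Boevey \cite{CB}, and the
deduction of flatness by counting simple modules is taken from \cite{ER}. We
prove all of these in the form we need. To our knowledge, what is new is the
direct proof of Propositions \ref{socle} and \ref{hilb}, which replaces the
machinery of \cite{ER} and \cite{HM}, and the argument for the generic socle in
Subsection \ref{gensoc}.

Section 2 fixes notation and lists the facts we use. Section 3 contains the
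statements. In Section 4 we study the four-term complex, and in Section 5 we
deduce the theorems.

\section{Preliminaries}

\subsection{Quivers and deformed preprojective algebras}

Let $Q$ be a quiver of type ADE with vertices $1,\dots,r$ and Coxeter number
$h$. Its double $\overline Q$ has an extra arrow $a^*$ opposite to each
$a\in Q$. Let $C$ be the adjacency matrix of $\overline Q$, let $P$ be its path
algebra over $\CC$, and let $R\subset P$ be the span of the vertex idempotents
$e_i$. Put
$$
\omega=\sum_{a\in Q}[a,a^*]\in P.
$$

Elements $\nu=\sum\nu_ie_i$ of $R$ are called weights, the $e_i$ being the
fundamental weights. Thus the inner product on $R$ has Gram matrix $(2-C)^{-1}$,
and $\rho=\sum e_i$. The coordinate functions $x_i$ on $R$ are the simple roots.
For a root $\alpha=\sum\alpha_ix_i$ we have $(\alpha,\nu)=\sum\alpha_i\nu_i$. A
weight is \emph{regular} if it is orthogonal to no root.

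For weights $\nu,\lambda,\mu$ and central variables $x_i,z$, set
\begin{gather*}
\Pi_\nu=P/(\omega-\nu),\qquad
\Pi=P[x_1,\dots,x_r]\big/\big(\omega-\textstyle\sum x_ie_i\big),\\
\Pi_\lambda^\mu=P[z]/(\omega-\lambda-z\mu).
\end{gather*}
Arrows have degree $1$, and $x_i,z$ have degree $2$. Then $\Pi_0$, $\Pi$ and
$\Pi_0^\mu$ are graded, while $\Pi_\nu$ and $\Pi_\lambda^\mu$ are filtered, with
natural surjections
$$
\Pi_0\to\gr\Pi_\nu,\qquad \Pi_0^\mu\to\gr\Pi_\lambda^\mu .
$$
The degree $n$ part of a graded algebra $\Lambda$ is written $\Lambda[n]$. Its
matrix Hilbert series has entries $\sum_n\dim(e_i\Lambda[n]e_k)t^n$.

We use the following classical facts.
\begin{enumerate}
\item[(F1)] The dimension vectors of the indecomposable representations of $Q$
are exactly the positive roots \cite{Ga}.
\item[(F2)] The algebra $\Pi_0$ is finite dimensional \cite{GP}.
\item[(F3)] The matrix $C$ has an eigenvector $\psi$ with positive entries and
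eigenvalue $2\cos(\pi/h)$ \cite[\S1.4]{GHJ}.
\item[(F4)] There are $N=hr/2$ positive roots \cite{Bo}, and
$(\rho,\rho)=h(h+1)r/12$ by the strange formula \cite{FV}.
\end{enumerate}
We also have
\begin{equation}\label{killing}
\sum_{\alpha>0}(\alpha,\nu)^2=h(\nu,\nu),
\end{equation}
since both sides are Weyl group invariant quadratic forms of trace $2N=hr$.

\begin{lemma}[\cite{CB}]\label{reps}
(i) The dimension vector of a finite dimensional $\Pi_\nu$-module is a sum of
positive roots orthogonal to $\nu$.

(ii) Every positive root orthogonal to $\nu$ is the dimension vector of a
$\Pi_\nu$-module.
\end{lemma}

\begin{proof}
Let $M=\bigoplus M_i$ be a finite dimensional representation of $Q$. Then
$\omega\in\bigoplus\End M_i$ depends linearly on the choice of the operators
$a^*$. For $\phi\in\bigoplus\End M_i$ we have
$\tr(\phi\omega)=\sum_{a\in Q}\tr([\phi,a]a^*)$. So the possible values of
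$\omega$ form the orthogonal complement of $\End_Q(M)$ under the trace form.
Hence $M$ extends to a $\Pi_\nu$-module if and only if $\tr(\phi\nu)=0$ for all
$\phi\in\End_Q(M)$.

For (i), let $\phi$ run over the projections onto the indecomposable summands of
$M$, and use (F1). For (ii), take $M$ indecomposable of dimension vector
$\alpha$. Every $\phi\in\End_Q(M)$ is a scalar $c$ plus a nilpotent
endomorphism, so $\tr(\phi\nu)=c(\alpha,\nu)=0$.
\end{proof}

\subsection{Frobenius and Gorenstein algebras}

A finite dimensional algebra is \emph{Frobenius} if it has a linear functional
$f$ for which the form $f(ab)$ is nondegenerate. Now let $\Lambda$ be a graded
algebra which is a finitely generated module over a central graded polynomial
subalgebra $K$. As in \cite{ER}, we call $\Lambda$ \emph{Gorenstein} if it is
free over $K$ (that is, Cohen--Macaulay) and there is a $K$-linear map
$f:\Lambda\to K$ for which $f(ab)$ is a perfect pairing. For $K=\CC$ this is the
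Frobenius property.

\section{Central extensions of preprojective algebras}

The following are Theorems 3.1 and 3.2 of \cite{ER}.

\begin{theorem}\label{gor}
(i) The algebra $\Pi$ is Gorenstein.

(ii) Its matrix Hilbert series is
$$
H(t)=\frac{1-t^{2h}}{(1-t^2)^r(1-Ct+t^2)}.
$$
\end{theorem}

\begin{theorem}\label{main}
Let $\mu$ be a regular weight and $\lambda$ any weight.

(i) $\Pi[z]$ is free of finite rank over
$K_\mu=\CC[x_1-\mu_1z,\dots,x_r-\mu_rz]$.

(ii) $\gr\Pi_\lambda^\mu=\Pi_0^\mu$.

(iii) $\Pi_0^\mu$ is a Frobenius algebra in which $z^{h-1}=0$. For generic $\mu$
its socle is $z^{h-2}R$.

(iv) The matrix Hilbert polynomial of $\Pi_0^\mu$ is
$$
\widetilde H(t)=\frac{1+t^2+\dots+t^{2(h-1)}}{1-Ct+t^2}.
$$

(v) $\dim\Pi_\lambda^\mu=h^2(h+1)r/12$, and $\Pi_\lambda^\mu$ is semisimple for
generic $\lambda$.
\end{theorem}

As in \cite{ER}, there is a version for the subalgebras attached to a vertex $p$,
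under a weaker condition on $\mu$. Put $B=e_p\Pi e_p$ and
$B_\lambda^\mu=e_p\Pi_\lambda^\mu e_p$.

\begin{corollary}\label{corner}
Suppose that $(\alpha,\mu)\ne0$ for all roots $\alpha$ with $\alpha_p>0$. Then
$B[z]$ is free of finite rank over $K_\mu$, and $\gr B_\lambda^\mu=B_0^\mu$. The
algebra $B_0^\mu$ is Frobenius, has Hilbert polynomial $\widetilde H_{pp}(t)$,
and satisfies $z^{h-1}=0$. For generic $\mu$ its socle is spanned by
$z^{h-2}e_p$, and for generic $\lambda$ the algebra $B_\lambda^\mu$ is
semisimple.
\end{corollary}

All three statements are proved in Section \ref{proofs}.

\section{The four-term complex}\label{complex}

\subsection{Definition and first properties}

Throughout this section $\mu$ is regular and $A=\Pi_0^\mu$. Since all $\mu_i$ are
nonzero, $z=\mu^{-1}\omega$ in $A$. So $A$ is generated by $R$ and the arrows.

\begin{lemma}\label{fin}
The algebra $A$ is finite dimensional.
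\end{lemma}

\begin{proof}
The algebra $A/(1-z)=\Pi_\mu$ is finite dimensional by (F2), hence zero by Lemma
\ref{reps}(i). So $1=(1-z)b$ for some $b\in A$. Comparing homogeneous components
gives $b=1+z+z^2+\cdots$, so $z$ is nilpotent. Finally, each $z^kA/z^{k+1}A$ is a
quotient of $A/zA=\Pi_0$.
\end{proof}

Thus the simple left $A$-modules are the one-dimensional modules $S_i$ at the
vertices. Fix $i$, and let $j$ run over its neighbors. Let $a_{ij}\in e_iPe_j$
and $a_{ji}\in e_jPe_i$ be the arrows joining $i$ and $j$, so that
$\omega e_i=\sum_j\varepsilon_{j}a_{ij}a_{ji}$ with $\varepsilon_j=\pm1$. Define
a row $u$, a column $v$ and a square matrix $m$ by
$$
u=(\varepsilon_ja_{ij})_j,\qquad v=(a_{ji})_j,\qquad
m=\mu_iz\,{\rm diag}(e_j)-vu .
$$
The defining relation of $A$ at $i$ reads $uv=\mu_ize_i$. It implies $um=0$ and
$mv=0$. Multiplying rows on the right and columns on the left, we get two
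complexes:
\begin{align*}
\mathcal L_i:&\qquad 0\to Ae_i\xrightarrow{\ \cdot u\ }\bigoplus_jAe_j
\xrightarrow{\ \cdot m\ }\bigoplus_jAe_j\xrightarrow{\ \cdot v\ }Ae_i\to0,\\
\mathcal R_i:&\qquad 0\to e_iA\xrightarrow{\ v\cdot\ }\bigoplus_je_jA
\xrightarrow{\ m\cdot\ }\bigoplus_je_jA\xrightarrow{\ u\cdot\ }e_iA\to0.
\end{align*}
Note that $\mathcal R_i=\Hom_A(\mathcal L_i,A)$.

\begin{lemma}\label{exact}
In each of the two complexes, the cokernel of the last map is spanned by $e_i$,
and the kernel of the last map is the image of the middle map.
\end{lemma}

\begin{proof}
We treat $\mathcal L_i$; for $\mathcal R_i$ one reverses the order of all
products. By a row we mean an element of $\bigoplus_jP[z]e_j$. Splitting off the
rightmost arrow of a path, we see that each element of $P[z]e_i$ is uniquely of
the form $\phi(z)e_i+qv$, with $\phi$ a polynomial and $q$ a row. Since
$ze_i=\mu_i^{-1}uv$ in $A$, the first assertion follows.

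Let $p$ be a row with $pv=0$ in $A$, so that $pv$ is a sum of terms
$b(\omega-z\mu)b'$ with $b\in P[z]$ and $b'\in Pe_i$ a path. Separating the terms
with $b'=e_i$ from the others, we get in $P[z]$
$$
pv=p'v+\big(\phi(z)e_i+qv\big)(uv-\mu_ize_i),
$$
where $p'$ is a row whose entries vanish in $A$. The part of path length zero
gives $\mu_iz\phi(z)=0$, so $\phi=0$. Hence $pv=(p'-qm)v$, and by uniqueness
$p=p'-qm$. So $p=-qm$ in $A$.
\end{proof}

\subsection{The socle}

The left socle of $A$ consists of the elements killed by left multiplication by
all arrows.

\begin{proposition}\label{socle}
The complex $\mathcal R_i$ is exact at its two middle terms, and the kernel of
its first map is spanned by a nonzero homogeneous element $\sigma_i\in e_iAe_i$.
The elements $\sigma_i$ form a basis of the left socle of $A$.
\end{proposition}

\begin{proof}
Let $H^0,\dots,H^3$ be the cohomology of $\mathcal R_i$, from left to right. By
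Lemma \ref{exact} for $\mathcal R_i$, we have $H^2=0$ and $H^3=\CC e_i$. By Lemma
\ref{exact} for $\mathcal L_i$, the three rightmost terms of $\mathcal L_i$ begin
a projective resolution of $S_i$. The next term of the resolution can be taken to
be the leftmost term of $\mathcal L_i$ plus another projective module. Therefore
$$
\Hom_A(S_i,A)=H^0,\qquad \Ext^1_A(S_i,A)=H^1,\qquad
\Ext^2_A(S_i,A)\subset H^2=0 .
$$
This holds for every $i$. So, by induction on length, $\Ext_A^2(M,A)=0$ for all
finite dimensional modules $M$.

The terms of $\mathcal R_i$ cancel in pairs. Taking the Euler characteristic of
$\mathcal R_ie_k$, we find
\begin{equation}\label{euler}
\dim H^0e_k=\delta_{ik}+\dim H^1e_k .
\end{equation}
In particular $H^0\neq0$, so $S_i$ embeds in $A$. The exact sequence
$$
0=\Ext^1_A(A,A)\to\Ext^1_A(S_i,A)\to\Ext^2_A(A/S_i,A)=0
$$
now gives $H^1=0$. By \eqref{euler}, the graded space $H^0$ is a line in
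$e_iAe_i$. Finally, $H^0=\{c\in e_iA: vc=0\}$ is the part of the left socle lying
in $e_iA$.
\end{proof}

\subsection{The Hilbert polynomial}

\begin{proposition}\label{hilb}
The matrix Hilbert polynomial of $A$ is $\widetilde H(t)$. The top degree of $A$
is $2h-4$, and both the left and the right socle equal $A[2h-4]$. The algebra $A$
is Frobenius.
\end{proposition}

\begin{proof}
Let $G(t)$ be the matrix Hilbert polynomial of $A$, and let $d_i=\deg\sigma_i$.
The maps $v,m,u$ have degrees $1,2,1$. By Lemma \ref{exact} and Proposition
\ref{socle}, the graded Euler characteristics of the complexes $\mathcal R_ie_k$
give
\begin{equation}\label{geuler}
(1-Ct+Ct^3-t^4)\,G(t)={\rm diag}\big(1-t^{d_k+4}\big).
\end{equation}
The first factor equals $(1-t^2)(1-Ct+t^2)$, so we must show that $d_k=2h-4$.

Let $\psi$ be as in (F3), and put $g_k(t)=\sum_i\psi_iG_{ik}(t)$. As all $\psi_i$
are positive, the coefficient of $t^n$ in $g_k$ vanishes only if $A[n]e_k=0$.
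Multiplying \eqref{geuler} on the left by $\psi$, we obtain
$$
D(t)g_k(t)=\psi_k(1-t^{d_k+4}),\quad\text{where}\quad
D(t)=(1-t^2)\big(1-2t\cos\tfrac\pi h+t^2\big).
$$
Setting $t=e^{\pi\sqrt{-1}/h}$ shows that $d_k+4=2hl$ for an integer $l\ge1$.
Hence
$$
g_k(t)=\psi_k\,\frac{1-t^{2h}}{D(t)}\,\big(1+t^{2h}+\dots+t^{2h(l-1)}\big).
$$
The roots of $D$ are four distinct $2h$-th roots of unity, so the fraction is a
polynomial of degree $2h-4$. Thus $t^{2h-3}$ does not occur in $g_k$, that is,
$A[2h-3]e_k=0$. Since $A[n+1]=A[1]A[n]$, it follows that $A[n]e_k=0$ for all
$n\geq 2h-3$. Therefore $l=1$, $d_k=2h-4$ and $G=\widetilde H$.

The top degree component lies in the left socle and contains all $\sigma_i$, so
it equals the left socle. It also equals the right socle, because $A$ has an
anti-automorphism which fixes $e_i,z$ and exchanges $a$ with $a^*$.

Let $\bar f$ be the functional on $A$ which vanishes in degrees below $2h-4$ and
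has $\bar f(\sigma_i)=1$ for all $i$. For $b\ne0$, the left ideal $Ab$ contains a
nonzero element of the left socle. Multiplying it by a suitable $e_i$, we see
that $Ab$ contains some $\sigma_i$. So $\bar f(Ab)\neq0$, and the form
$\bar f(ab)$ is nondegenerate.
\end{proof}

\section{Proofs of Theorems \ref{gor}, \ref{main} and Corollary \ref{corner}}
\label{proofs}

\subsection{Flatness and the Gorenstein property}\label{flat}

Let $\mu$ be regular and $A=\Pi_0^\mu$. Proposition \ref{hilb} gives Theorem
\ref{main}(iv) and the first sentence of (iii), since $z^{h-1}$ has degree
$2h-2$. Moreover $\widetilde H(1)=h(2-C)^{-1}$, so by \eqref{killing} and (F4)
\begin{equation}\label{dim}
\dim A=h(\rho,\rho)=\sum_{\alpha>0}(\alpha,\rho)^2=\frac{h^2(h+1)r}{12}.
\end{equation}

For $\alpha>0$ put $z_\alpha=-(\alpha,\lambda)/(\alpha,\mu)$. Call $\lambda$
\emph{generic} if these $N$ numbers are distinct. This is a dense open condition,
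as distinct positive roots are not proportional. For generic $\lambda$, the only
positive root orthogonal to $\lambda+z_\alpha\mu$ is $\alpha$. By Lemma
\ref{reps}(ii), there is a $\Pi_\lambda^\mu$-module $V_\alpha$ of dimension
vector $\alpha$ on which $z$ acts by $z_\alpha$. It is simple by Lemma
\ref{reps}(i). So $\Pi_\lambda^\mu$ maps onto $\bigoplus_\alpha\End V_\alpha$,
which has dimension $\dim A$ by \eqref{dim}. On the other hand, $A$ maps onto
$\gr\Pi_\lambda^\mu$. Hence
\begin{equation}\label{ss}
\Pi_\lambda^\mu=\bigoplus_{\alpha>0}\End V_\alpha\qquad
\text{for generic }\lambda .
\end{equation}

Let $K\subset\CC[x_1,\dots,x_r]$ be the subalgebra generated by the linear forms
vanishing at $\mu$. It is a polynomial algebra in $r-1$ variables. Evaluating $K$
at $\lambda$ restricts the $x_i$ to the line $\lambda+z\mu$, so the corresponding
fiber of $\Pi$ is $\Pi_\lambda^\mu$. Choose homogeneous elements
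$b_1,\dots,b_n\in\Pi$, each in some $e_i\Pi e_k$, which lift a basis of the zero
fiber $A$. By the graded Nakayama lemma they generate $\Pi$ over $K$. By
\eqref{dim} and \eqref{ss} they form a basis of every generic fiber. So the
coefficients of any $K$-linear relation among them vanish on a dense set, hence
are zero. Thus $\Pi$ is free over $K$ with basis $b_1,\dots,b_n$.

It follows that $H(t)=\widetilde H(t)/(1-t^2)^{r-1}$, which is Theorem
\ref{gor}(ii). It also follows that $\dim\Pi_\lambda^\mu=\dim A$ for all
$\lambda$, which with \eqref{dim} and \eqref{ss} gives Theorem
\ref{main}(ii),(v). If $s$ is a linear form with $s(\mu)=1$, then $K_\mu=K[s-z]$
and $\Pi[z]=\Pi[s-z]=\Pi\otimes_KK_\mu$. This gives Theorem \ref{main}(i).

Define a $K$-linear map $f:\Pi\to K$ by letting $f(b_j)$ be the value of $\bar f$
on the image of $b_j$ in $A$. Then $f$ is homogeneous of degree $4-2h$, so
$\det(f(b_jb_k))$ is a homogeneous element of $K$. Its constant term is nonzero
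by Proposition \ref{hilb}, so it is a nonzero constant. This proves Theorem
\ref{gor}(i).

\subsection{The socle for a generic weight}\label{gensoc}

It remains to prove the second sentence of Theorem \ref{main}(iii). By
Propositions \ref{socle} and \ref{hilb}, it suffices to show for each $i$ that
the set
$$
U_i=\{\nu\text{ regular}:\ z^{h-2}e_i\ne0\text{ in }\Pi_0^\nu\}
$$
is Zariski open and nonempty. The relations of $\Pi_0^\nu$ in degree $2h-4$ are
the image of a linear map which depends polynomially on $\nu$. By Proposition
\ref{hilb}, its rank is the same for all regular $\nu$. So $U_i$ is open.

Suppose that $U_i$ is empty. Fix a regular $\mu$ and a generic $\lambda$, and let
$F_\bullet$ be the filtration of $\Pi_\lambda^\mu$. For any number $c$ different
from all $z_\alpha$, the weight $\nu=\lambda+c\mu$ is regular. So in $P[z]$ we
have
$$
z^{h-2}e_i=\sum_ky_k(\omega-z\nu)y_k',\qquad \deg y_k+\deg y_k'=2h-6,
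$$
with homogeneous $y_k,y'_k$. Setting $z=1$ gives an identity
$e_i=\sum_kw_k(\omega-\nu)w_k'$ in $P$, where $\deg w_k+\deg w'_k\le 2h-6$. Now
map this identity to $\Pi_\lambda^\mu$. There $\omega-\nu=(z-c)\mu$, and $z-c$ is
invertible by \eqref{ss}. We obtain
\begin{equation}\label{res}
(z-c)^{-1}e_i=\sum_kw_k\,\mu\,w_k'\in F_{2h-6}.
\end{equation}

Take $N$ distinct values of $c$. The functions $1/(z-c)$ are linearly independent
on the $N$-point set $\{z_\alpha\}$, since a nontrivial combination of them has a
nonzero numerator of degree less than $N$. So the elements $(z-c)^{-1}$ span the
center of \eqref{ss}. Let $\eta$ be the unit of the summand of \eqref{ss}
corresponding to the simple root $x_i$. Then $\eta=\eta e_i$, so
$\eta\in F_{2h-6}$ by \eqref{res}. But all arrows kill $\eta$, because they act
by zero on the one-dimensional module $V_{x_i}$. Hence the leading term of $\eta$
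in $\gr\Pi_\lambda^\mu=\Pi_0^\mu$ is a nonzero element of the socle, of degree at
most $2h-6$. This contradicts Proposition \ref{hilb}.

Theorems \ref{gor} and \ref{main} are proved.

\subsection{Proof of Corollary \ref{corner}}

First let $\mu$ be regular. Then $B$ is free over $K$, being a graded direct
summand of $\Pi$. If $0\neq b\in e_pAe_p$, then $Ab\subset Ae_p$ contains some
$\sigma_i$, necessarily $\sigma_p$; so $\sigma_p\in e_pAe_p\,b$. Thus $B_0^\mu$
is Frobenius with socle $\CC\sigma_p$, which gives the claim about generic $\mu$.
The determinant argument of Subsection \ref{flat} shows that $B$ is Gorenstein
over $K$.

Now let $\mu$ be as in the corollary, and define $K$ as before. Lemma
\ref{reps}(i) gives $e_p=0$ in $\Pi_\mu$. As in Lemma \ref{fin}, it follows that
$B_0^\mu$ is finite dimensional, so $B$ is finite over $K$. Here we use two
standard facts \cite[\S\S2.2, 3.3, 3.6]{BH}. Put $T=\CC[x_1,\dots,x_r]$. A graded
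Cohen--Macaulay $T$-module $M$ of dimension $r-1$ is free over each such
subalgebra $K$ over which it is finite, and $\Hom_K(M,K)\cong\Ext^1_T(M,T)$
naturally in $M$, up to a shift of grading. So the regular case implies that $B$
is free and Gorenstein over the present $K$ as well.

Consequently $B[z]$ is free over $K_\mu$, $\gr B_\lambda^\mu=B_0^\mu$, and
$B_0^\mu$ is Frobenius. Its Hilbert polynomial is
$(1-t^2)^{r-1}H_{pp}=\widetilde H_{pp}$, which has degree $2h-4$; so $z^{h-1}=0$.
By \eqref{killing}, its dimension is $h(e_p,e_p)=\sum_{\alpha>0}\alpha_p^2$. For
generic $\lambda$, the modules $V_\alpha$ with $\alpha_p>0$ are constructed as
before, and the $e_pV_\alpha$ are pairwise nonisomorphic simple
$B_\lambda^\mu$-modules of dimension $\alpha_p$. Hence $B_\lambda^\mu$ is
semisimple. \qed

\medskip

{\bf Remark.} Theorem 3.3 of \cite{ER} is the case in which $p$ is the branch
vertex, or the middle vertex of $A_{2n-1}$. Let the legs at $p$ have $\ell_k$
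vertices, and put $[n]=(1-t^{2n})/(1-t^2)$. The determinant of $1-Ct+t^2$ for
$A_\ell$ is $[\ell+1]$, so Cramer's rule gives
$$
\widetilde H_{pp}(t)=[h]\Big(1+t^2-t^2\sum_k\frac{[\ell_k]}{[\ell_k+1]}\Big)^{-1}.
$$
This simplifies to the expression $[h/2][q_1][q_2]$ of \cite{ER}, where
$(q_1,q_2)$ is $(1,n)$, $(2,n)$, $(3,4)$, $(4,6)$, $(6,10)$ for $A_{2n-1}$,
$D_{n+2}$, $E_6$, $E_7$, $E_8$ respectively.

\end{document}
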